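\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{remark}
\newtheorem{quest}[thm]{\bf Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}

\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}

\title[Associated primes of powers of sums]{An exact formula for the associated primes of powers of sums}
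\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subseteq A$ and $J\subseteq B$ be ideals in algebras over a field $k$ such that $A$, $B$ and $A\otimes_k B$ are Noetherian. We determine the associated primes of every power of $I+J$, with no hypothesis on $I$ or $J$. It follows that if $I$ and $J$ have the persistence property, then so does $I+J$, which settles a question of Swanson and Walker. Nguyen and Tran gave a formula under the hypothesis $\Ass(A/I^n)=\Ass(I^{n-1}/I^n)$, and asked whether all homogeneous ideals of polynomial rings satisfy it. We construct counterexamples over every field, and show that these two sequences of sets do not determine the associated primes of powers of sums.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect_intro}

By a theorem of Brodmann \cite{Br}, the sets $\Ass(A/I^n)$ attached to an ideal $I$ of a Noetherian ring $A$ stabilize as $n$ grows. Before they stabilize they can behave irregularly, and it is useful to know how they change under simple operations on ideals. Let $A,B$ be Noetherian algebras over a field $k$ such that $R=A\otimes_k B$ is Noetherian. Let $I\subseteq A$ and $J\subseteq B$ be proper ideals, and write $I+J$ for $IR+JR$. We study the following problem, posed for polynomial rings by Nguyen and Tran.

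\begin{quest}[{\cite[Question 1.1]{NT}}]
\label{quest_formula}
Can $\Ass(R/(I+J)^n)$ be computed from the associated primes of the powers of $I$ and of $J$?
\end{quest}

H\`a and Morey \cite[Lemma 3.4]{HM} treated squarefree monomial ideals. Building on work of H\`a, Nguyen, Trung and Trung \cite{HNTT}, Swanson and Walker \cite{SW} found all primes that are associated to some power of $I+J$, and the first power at which each occurs. The strongest result that we know of is \cite[Theorems 1.2 and 4.1]{NT}. It gives upper and lower bounds in general, and the equality
\begin{equation}
\label{eq_NT}
\Ass_R \frac{R}{(I+J)^n}=\bigcup_{i=1}^n\ \bigcup_{\substack{\pp\in \Ass(A/I^i)\\ \qq\in \Ass(J^{n-i}/J^{n-i+1})}} \Min_R(R/\pp+\qq)
\end{equation}
under the hypothesis
\begin{equation}
\label{eq_hyp}
\Ass(A/I^n)=\Ass(I^{n-1}/I^n)\quad\text{for all } n\ge 1.
\end{equation}

Our first main result needs no hypothesis. For $1\le s\le n$, put
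\[
\cA_s(I,n)=\Ass(I^{n-s}/I^n)\setminus \Ass(I^{n-s+1}/I^n).
\]
These $n$ sets partition $\Ass(A/I^n)$.

\begin{thm}[Theorem \ref{thm_formula}]
\label{thm_main1}
For arbitrary proper ideals $I\subseteq A$, $J\subseteq B$ and all $n\ge 1$,
\[
\Ass_R \frac{R}{(I+J)^n}=\bigcup_{1\le s\le i\le n}\ \bigcup_{\substack{\pp\in \cA_s(I,i)\\ \qq\in \cA_s(J,n+s-i)}} \Min_R(R/\pp+\qq).
\]
\end{thm}

Condition \eqref{eq_hyp} says that $\cA_s(I,n)=\emptyset$ for $s\ge 2$, and in that case we recover \eqref{eq_NT}. Nguyen and Tran asked whether \eqref{eq_hyp} holds for every homogeneous ideal of a polynomial ring \cite[Question 3.1]{NT}. They verified it in many cases, and no counterexample was known in any characteristic. Our second main result shows that it fails, and that the failure can be as large as possible.

\begin{thm}[Theorem \ref{thm_counter}]
\label{thm_main2}
For every field $k$ and every $b\ge 2$, there is a homogeneous ideal $I$ in a standard graded polynomial ring $A$ over $k$ such that $\Ass(A/I^b)\neq \Ass(I/I^b)$. In other words, $\cA_b(I,b)\ne\emptyset$.
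\end{thm}

As a consequence, \eqref{eq_NT} is false in general (Corollary \ref{cor_necessary}). Moreover, the sets $\Ass(A/I^n)$ and $\Ass(I^{n-1}/I^n)$, together with the ideal $J$, do not determine $\Ass(R/(I+J)^n)$ (Corollary \ref{cor_notdetermined}). So Question \ref{quest_formula} has a negative answer as it stands, and a positive one once the quotients $I^a/I^n$ are admitted.

The proof of Theorem \ref{thm_main2} starts from ideals with $I^s:\mm\not\subseteq I$, where $\mm$ is the ideal of the variables. For $s=2$ in characteristic two, such an ideal appears in \cite[Example 3.9]{NT}. In characteristic zero no homogeneous one exists, by Euler's formula \cite[Lemma 2.3]{NT}. We construct inhomogeneous ones for every $s$ and every field, and homogenize at the end. As a by-product, powers of ideals in regular local rings need not be Golod (Corollary \ref{cor_Golod}).

An ideal $I$ has the \emph{persistence property} if $\Ass(A/I^n)\subseteq \Ass(A/I^{n+1})$ for all $n\ge1$. Swanson and Walker \cite[Question 1.6]{SW} asked when the sum of two such ideals has the same property. This was known when one summand is normal \cite[Corollary 1.7]{SW}, and more generally when one summand satisfies \eqref{eq_hyp} \cite[Corollary 5.1]{NT}. We prove that it always holds (Theorem \ref{thm_persistence}). On the other hand, persistence of only one summand is not enough (Corollary \ref{cor_oneside}). This answers a question raised in the introduction of \cite{NT}.

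Section \ref{sect_prelim} collects preliminary facts, and Section \ref{sect_quotients} contains the constructions. We prove the formula in Section \ref{sect_sums} and treat persistence in Section \ref{sect_persistence}. The proofs of Theorems \ref{thm_formula} and \ref{thm_persistence} do not depend on Section \ref{sect_quotients}.

\section{Preliminaries}
\label{sect_prelim}

Let $A,B,R,I,J$ be as in the introduction, and put $Q=I+J$. We use two results of \cite{HNTT}.

\begin{prop}[{\cite[Proposition 3.3 and Theorem 2.5]{HNTT}}]
\label{prop_HNTT}
\leavevmode
\begin{enumerate}[\quad\rm(1)]
\item For every $e\ge 0$, multiplication induces an isomorphism
\[
\bigoplus_{a+c=e} (I^a/I^{a+1})\otimes_k (J^c/J^{c+1})\cong Q^e/Q^{e+1}.
\]
\item If $M$ and $N$ are finitely generated modules over $A$ and $B$, then $\Ass_R(M\otimes_k N)$ is the union of the sets $\Min_R(R/\pp+\qq)$ with $\pp\in\Ass_A M$ and $\qq\in \Ass_B N$.
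\end{enumerate}
\end{prop}

\begin{rem}
\label{rem_localize}
The ring $R/(\pp+\qq)$ is flat over the domains $A/\pp$ and $B/\qq$. Hence a minimal prime of $\pp+\qq$ contracts to $\pp$ and to $\qq$. Filtering $R/Q^n$ by the powers of $Q$, we see from Proposition \ref{prop_HNTT} that every $P\in\Ass(R/Q^n)$ is minimal over $\pp+\qq$, where $\pp=P\cap A$ and $\qq=P\cap B$. The ring $A_\pp\otimes_k B_\qq$ is a localization of $R$ in which $P$ survives. So in studying one such $P$, we may assume that $(A,\pp)$ and $(B,\qq)$ are local.
\end{rem}

We write $\delta_I(\pp,n)=s$ if $\pp\in\cA_s(I,n)$, and $\delta_I(\pp,n)=\infty$ if $\pp\notin\Ass(A/I^n)$. An element of $I^a\setminus I^{a+1}$ is said to have \emph{order} $a$. If $\pp\in \Ass(A/I^n)$ is a maximal ideal, then
\begin{equation}
\label{eq_order}
n-\delta_I(\pp,n)\ \text{ is the largest order of an element of }\ (I^n:\pp)\setminus I^n.
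\end{equation}

The next lemma lets us homogenize while keeping control of the primes at infinity.

\begin{lem}
\label{lem_homogenize}
Let $I_1,\ldots,I_m$ be nonzero proper ideals of $k[x_1,\ldots,x_d]$. There are proper homogeneous ideals $\widetilde I_1,\ldots,\widetilde I_m$ of $k[x_0,\ldots,x_d]$, and a finite set $\Omega$ of primes containing $x_0$, such that for all $\nu$ and all $0\le a<n$,
\[
\Ass(\widetilde I_\nu^{\,a}/\widetilde I_\nu^{\,n})=\Omega\cup\{\pp^h : \pp\in \Ass(I_\nu^a/I_\nu^n)\}.
\]
Here $(-)^h$ denotes homogenization.
\end{lem}

\begin{proof}
Put $N_0=(1)$. For $c=1,\ldots,d+1$, let $\Omega_c$ be the set of primes of height $c$ that contain $x_0$ and are associated to some power of some $N_{c-1}I_\nu^h$. These primes are homogeneous, and they are finite in number by \cite{Br}. Put $N_c=N_{c-1}\prod_{P\in\Omega_c}P$. Finally, let $\Omega=\bigcup_c\Omega_c$ and $\widetilde I_\nu=N_{d+1}I_\nu^h$.

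Setting $x_0=1$ in $\widetilde I_\nu$ gives $I_\nu$. This accounts for the associated primes that do not contain $x_0$. Let $P$ be a prime of height $c$ containing $x_0$. If $P\notin\Omega$, then $\widetilde I_\nu$ and $N_{c-1}I_\nu^h$ agree locally at $P$, so $P$ is associated to no power of $\widetilde I_\nu$. If $P\in\Omega$, write $\widetilde I_\nu=PK$. The submodule $K\widetilde I_\nu^{\,n-1}/\widetilde I_\nu^{\,n}$ of $\widetilde I_\nu^{\,a}/\widetilde I_\nu^{\,n}$ is killed by $P$, and it is nonzero at $P$ by Nakayama's lemma. Thus $P\in \Ass(\widetilde I_\nu^{\,a}/\widetilde I_\nu^{\,n})$.
\end{proof}

\section{Associated primes of quotients of powers}
\label{sect_quotients}

In this section $k$ is an arbitrary field, and ideals are not assumed to be homogeneous unless we say so.

\subsection{Socle elements outside the ideal}
We begin with a small example. It is not needed later, but it shows the mechanism of the general construction.

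\begin{ex}
\label{ex_grid}
Let $A=k[x_{ij}: 1\le i\le 3,\ 1\le j\le 4]$, and let $\mm$ be the ideal of the variables. Let $\rho_i=\prod_j x_{ij}$ and $\gamma_j=\prod_i x_{ij}$ be the products along the rows and columns. Let $I$ be generated by
\[
x_{ij}^2,\qquad x_{ij}x_{i'j'}\ \ (i\ne i',\ j\ne j'),\qquad g_{ij}=(\rho_i-\gamma_j)/x_{ij}.
\]
We claim that $f=5\sum_i\rho_i-4\sum_j\gamma_j$ lies in $(I^2:\mm)\setminus I$.

Let $\lambda\colon A\to k$ add up the coefficients of the seven monomials $\rho_i,\gamma_j$. It vanishes on every monomial multiple of a generator of $I$, while $\lambda(f)=15-16=-1$. So $f\notin I$.

By symmetry, it remains to show that $xf\in I^2$ for $x=x_{11}$. We compute modulo $I^2$. If $i,j\ge2$ or $i=j=1$, then $x(\rho_i-\gamma_j)=(xx_{ij})g_{ij}\equiv0$. Hence $x\rho_1\equiv x\gamma_1$, and $x\rho_2,x\rho_3,x\gamma_2,x\gamma_3,x\gamma_4$ all have the same class $u$. Next,
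\[
g_{21}g_{31}=x\gamma_1-x\rho_2-x\rho_3+(x_{22}x_{33})(x_{23}x_{32})x_{24}x_{34},
\]
so $x\gamma_1\equiv 2u$. Therefore $xf\equiv 5(2+2)u-4(2+3)u=0$.
\end{ex}

\begin{thm}
\label{thm_socle}
For every $s\ge2$ there are a polynomial ring $A$ over $k$, with ideal of variables $\mm$, an $\mm$-primary ideal $I$, and an element $f\in\mm$, such that $f\notin I$ and $\mm f\subseteq I^s$.
\end{thm}

\begin{proof}
The ideal $I$ will be the annihilator of a sum of monomials, in the sense of Macaulay's inverse systems. We choose the monomials so that certain $s$-th order finite differences factor as products of $s$ binomials of $I$.

\medskip
\noindent\emph{Step 1: Interpolation in two variables.}
The vectors $\alpha=(1,-1)$ and $\beta=(s+1,-s)$ form a basis of $\ZZ^2$. Let $F_0=\{a\alpha+b\beta: 0\le a,b<s\}$. If $|a|,|b|<s$ and $(a,b)\neq(0,0)$, then the two coordinates of $a\alpha+b\beta$ are nonzero and have opposite signs. So $F_0$ is an antichain for the componentwise order. Choose an integer $C\ge s$ such that $[0,C]^2$ contains a translate of $F_0$, and put
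\[
H=2s(C+1),\qquad T=H+C,\qquad \ell=s+1.
\]
Let $F\subseteq[H,T]^2$ be a translate of $F_0$ by an integer vector.

Let $\fa=(y_1-1,y_2-1)=(y^\alpha-1,y^\beta-1)\subseteq\ZZ[y_1^{\pm1},y_2^{\pm1}]$. The monomials $y^p$, $p\in F$, span this ring modulo $\fa^s$. Hence there are integers $c_p$, and for the same reason integers $d_a$, such that
\[
\varphi=\sum_{p\in F}c_py^p\equiv 1\pmod{\fa^s},\qquad \psi(y)=\sum_{a=H}^{T}d_ay^a\equiv1\pmod{(y-1)^s}.
\]
In particular, $\sum_p c_p=1$.

\medskip
\noindent\emph{Step 2: The ideal.}
Let $V=\{1,2\}\times\{1,\ldots,s\}\times\{1,\ldots,N\}$, where $N$ is large, and let $A=k[x_w:w\in V]$. The first coordinate of $w$ is its \emph{type} $\tau(w)$, and the second is its \emph{color}. For a monomial $G$, let $G_j$ be its part in the variables of color $j$, so that $G=G_1\cdots G_s$.

For $v\ne w$ in $V$ we choose a function $\zeta_{v,w}\colon\ZZ\to\ZZ$, called the \emph{role} of $w$ for $v$, from the following list:
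\begin{itemize}
\item \emph{flat}: $\zeta(a)=1$;
\item \emph{up}: $\zeta(a)=\ell(C+1)$;
\item \emph{down}: $\zeta(a)=-\ell(C+1)$, allowed only if $\tau(w)\ne\tau(v)$;
\item \emph{tilted at $c$}, for an integer $c\in[H,T]$: $\zeta(a)=2\ell(c-a)$.
\end{itemize}
We require that for any $v\neq v'$, any type, any color, and any two roles allowed for $v$ and $v'$ in that type, some $w\notin\{v,v'\}$ of that type and color has these two roles. Such a choice exists for large $N$. Indeed, if the roles are chosen independently and uniformly at random, then each of the $O(N^2)$ requirements fails with probability at most $(1-(C+4)^{-2})^{N-2}$. We also put $\zeta_{v,v}=0$.

For $v$ of type $i$, let $D_v=\{q\in\ZZ^2: 0\le q_i\le T,\ H\le q_{3-i}\le T\}$. Note that $F\subseteq D_v$. Define $e(q)$ and $e_v(q,t)$ in $\ZZ^V$ by
\[
e(q)_w=\ell q_{\tau(w)}-1,\qquad e_v(q,t)_w=e(q)_w+t\,\zeta_{v,w}(q_{\tau(w)}).
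\]
Let $q\in D_v$ and $1\le t\le s$. By the choice of $H$, we have $e_v(q,t)_w\ge0$ for all $w\ne v$. The remaining coordinate is $e_v(q,t)_v=\ell q_{\tau(v)}-1$. We call the following monomials \emph{marked}:
\begin{itemize}
\item the \emph{base monomials} $x^{e(p)}$, for $p\in F$;
\item for $v\in V$ and $1\le t\le s$, the \emph{monomials of level $(v,t)$}, namely $x^{e_v(q,t)}$ for $q\in D_v$ with $q_{\tau(v)}\ge1$.
\end{itemize}
Let $\lambda\colon A\to k$ be the linear map that sends marked monomials to $1$ and all other monomials to $0$. Put
\[
I=\{g\in A:\lambda(Ag)=0\},\qquad f=\sum_{p\in F}c_px^{e(p)}.
\]
Then $\lambda(f)=1$, so $f\notin I$. Two facts follow from the definition of $I$.
\begin{enumerate}[\quad(a)]
\item A monomial that divides no marked monomial lies in $I$. In particular, $I$ is $\mm$-primary.
\item Let $X,Y$ be monomials. If multiplication by $X/Y$ maps the marked multiples of $Y$ onto the marked multiples of $X$, then $X-Y\in I$.
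\end{enumerate}
Fix $v\in V$. We prove that $x_vf\in I^s$. The argument is the same for both types, so assume that $\tau(v)=1$.

\medskip
\noindent\emph{Step 3: Moving $f$ to the levels $(v,t)$.}
We claim that for every $p\in F$,
\begin{equation}
\label{eq_vertical}
\sum_{t=0}^s(-1)^t\binom st x^{e_v(p,t)}\in I^s.
\end{equation}
Write $e_v(p,1)-e(p)=z^+-z^-$, where $z^+,z^-\in\NN^V$ have disjoint supports. Put $X=x^{z^+}$, $Y=x^{z^-}$, and $G=\gcd(x^{e(p)},x^{e_v(p,s)})$. Then $x^{e_v(p,t)}=GX^tY^{s-t}$ for $0\le t\le s$, so the sum in \eqref{eq_vertical} equals $\prod_{j=1}^sG_j(Y-X)$. It suffices to show that each factor lies in $I$.

Fix a color $j$. We first check that $G_j$ divides no marked monomial other than the monomials $GX^tY^{s-t}$. If $w$ has type $i$, and is flat or tilted at $p_i$ for $v$, then its exponent in $G$ is $\ell p_i-1$. In each of the following cases we give such a $w$, of color $j$, whose exponent in the marked monomial is smaller.
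\begin{itemize}
\item For $x^{e(p')}$ with $p'\ne p$: since $F$ is an antichain, $p'_i<p_i$ for some $i$. Take $w$ flat of type $i$.
\item For $x^{e_v(q,t)}$ with $t\ge1$ and $q_i<p_i$: take $w$ flat of type $i$. Its exponent is at most $\ell(p_i-1)-1+s<\ell p_i-1$.
\item For $x^{e_v(q,t)}$ with $t\ge 1$ and $q_i>p_i$: take $w$ of type $i$ tilted at $p_i$. Its exponent is $\ell q_i-1-2\ell t(q_i-p_i)<\ell p_i-1$.
\item For a monomial of level $(v',t)$ with $v'\ne v$: take $w$ flat for $v$ and down for $v'$. Its exponent is at most $\ell T-1-\ell(C+1)<\ell H-1$.
\end{itemize}
Both $X$ and $Y$ involve variables of color $j$, namely flat ones and down ones. Hence $G_jY$ divides $GX^tY^{s-t}$ exactly when $t<s$, and $G_jX$ divides it exactly when $t>0$. By (b), $G_j(Y-X)\in I$. This proves \eqref{eq_vertical}.

By \eqref{eq_vertical}, $f$ is congruent modulo $I^s$ to a linear combination of the polynomials
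\[
f_t=\sum_{p\in F}c_px^{e_v(p,t)},\qquad 1\le t\le s.
\]

\medskip
\noindent\emph{Step 4: We have $x_vf_t\in I^s$.}
Fix $t\in\{1,\ldots,s\}$. For $q\in D_v$, put $\mu(q)=x_vx^{e_v(q,t)}$. This is a monomial even when $q_1=0$. The exponent of $x_w$ in $\mu(q)$ is an affine function of $q_{\tau(w)}$. Its slope is $\ell(1-2t)<0$ if $w$ is tilted for $v$, and it is $\ell$ otherwise. Let $G$ now be the greatest common divisor of all the $\mu(q)$. Let $X_i$ and $Y_i$ be the coprime monomials, in the variables of type $i$, such that raising $q_i$ by one multiplies $\mu(q)$ by $X_i/Y_i$. Then
\begin{equation}
\label{eq_mu}
\mu(q)=G\,X_1^{q_1}Y_1^{T-q_1}X_2^{q_2-H}Y_2^{T-q_2}.
\end{equation}
The variable $x_v$ has exponent $\ell$ in $X_1$, and it does not divide $GY_1X_2Y_2$.

Fix a color $j$. We claim that every marked multiple of $G_j$ has level $(v,t)$. We use variables $w$ of type $2$ and color $j$. If $w$ is up for $v$, its exponent in $G$ is
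\[
\ell H-1+t\ell(C+1)=\ell T-1+(t-1)\ell(C+1)+\ell.
\]
This exceeds its exponent in every base monomial, and in every monomial of level $(v,t')$ with $t'<t$. If $w$ is also flat for some $v'\ne v$, then it exceeds the exponents in the levels $(v',t')$, which are at most $\ell T-1+s$. If $w$ is down for $v$, its exponent in $G$ is $\ell H-1-t\ell(C+1)$. In a level $(v,t')$ with $t'>t$, its exponent is at most $\ell T-1-(t+1)\ell(C+1)$, which is smaller. The claim follows.

The monomials of level $(v,t)$ are the $\mu(q)/x_v$ with $q_1\ge1$. Each of $X_i$ and $Y_i$ involves variables of color $j$. So \eqref{eq_mu} shows that such a monomial is divisible
\begin{itemize}
\item by $G_jY_i$ exactly when $q_i<T$;
\item by $G_jX_2$ exactly when $q_2>H$;
\item by $G_jX_1$ exactly when $q_1\ge2$, because its exponent in $x_v$ is $\ell q_1-1$.
\end{itemize}
By (b), $G_j(X_i-Y_i)\in I$ for $i=1,2$ and all $j$. Therefore
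\begin{equation}
\label{eq_horizontal}
G\cdot(X_1-Y_1,X_2-Y_2)^s\subseteq I^s.
\end{equation}

Next let $H\le a\le T$. The color $j$ part of $\mu(0,a)$ is a multiple of $G_j$. It divides no monomial of level $(v,t)$, because a tilted variable of type $1$ has a larger exponent at $q_1=0$ than at any $q_1\ge1$. So it divides no marked monomial, and it lies in $I$ by (a). As there are $s$ colors, $\mu(0,a)\in I^s$.

Finally, $y_2^{-H}(\varphi-\psi(y_2))$ is a polynomial in $\fa^s$, of degree at most $T$ in $y_1$ and at most $C$ in $y_2$. It is therefore an integer combination of products $(y_1-1)^a(y_2-1)^{b}$ with $a\le T$, $b\le C$ and $a+b\ge s$. Substitute $y_i=X_i/Y_i$ and multiply by $GY_1^TY_2^C$. By \eqref{eq_mu} and \eqref{eq_horizontal}, we get
\[
\sum_{p\in F}c_p\mu(p)-\sum_{a=H}^Td_a\mu(0,a)\in I^s.
\]
The first sum is $x_vf_t$, and the second lies in $I^s$. So $x_vf_t\in I^s$, and by Step 3, $x_vf\in I^s$.
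\end{proof}

Herzog and Huneke \cite{HH} proved that in characteristic zero, the powers $I^s$, $s\ge 2$, of a homogeneous ideal are Golod. Ahangari Maleki asked whether this extends to regular local rings, and whether the maps $\Tor_i(A/I^s,k)\to\Tor_i(A/I^{s-1},k)$, $i>0$, always vanish there \cite[Section 1 and Question 3.6]{AM}. The second question was answered negatively in characteristic two in \cite[Example 3.9]{NT}. In dimension three, all products of two proper ideals are Golod by a recent theorem of Limbu and Vraciu \cite{LV}. In general, both questions have a negative answer in every characteristic.

\begin{cor}
\label{cor_Golod}
Let $s\ge 2$. There are a regular local ring $A$, essentially of finite type over $k$ with residue field $k$, and a proper ideal $Q$ of $A$, such that $A/Q^s$ is not Golod and the map $\Tor^A_{\dim A}(A/Q^s,k)\to\Tor^A_{\dim A}(A/Q,k)$ is nonzero.
\end{cor}

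\begin{proof}
Take two copies $(I,f)$ and $(I',f')$ of the data in Theorem \ref{thm_socle}, in disjoint sets of $d$ variables. Localize at the origin and put $Q=I+I'$. In the Koszul complex of $A/Q^s$, the elements $f\,e_1\wedge\cdots\wedge e_d$ and $f'e_1'\wedge\cdots\wedge e_d'$ are cycles. Their product is a cycle of top degree, and it is nonzero modulo $Q$ because $ff'\notin I+I'$. So the map on $\Tor$ is nonzero. Also, the positive Koszul homology of $A/Q^s$ has a nonzero product, which is impossible for a Golod ring.
\end{proof}

\subsection{From socle elements to associated primes}
The ideals of Theorem \ref{thm_socle} are primary to a maximal ideal, so they satisfy \eqref{eq_hyp}. We must remove the socle of $I/I^b$ while keeping that of $A/I^b$. The first step is to find a pair of ideals whose $b$-th powers differ by a single socle element.

\begin{lem}
\label{lem_pair}
Let $b\ge2$. There are a polynomial ring $S$ over $k$, with ideal of variables $\nn$, two $\nn$-primary ideals $K\subseteq L$, and an element $g\in L^b\setminus K$, such that
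\begin{enumerate}[\quad\rm(1)]
\item $KL=K^2$, and $L^n=K^n$ for all $n>b$;
\item $L^b=K^b+(g)$ and $\nn g\subseteq K^b$;
\item $L^{b-1}\cap K\not\subseteq K^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm_socle} with $s=b2^b$. Take copies $(I_a,f_a)$ of the resulting data in disjoint sets of variables, where $a$ runs over a disjoint union $U_1\cup\cdots\cup U_b$ of sets of size $2^b$. Let $S$ be the polynomial ring in all these variables. Put
\[
Q=\sum_aI_a,\qquad F_j=(f_a:a\in U_j),\qquad g_j=\prod_{a\in U_j}f_a,\qquad g=g_1\cdots g_b.
\]
For $E\subseteq\{1,\ldots,b\}$, let $P_E=Q\prod_{j\in E}F_j$. Define
\[
K=\sum_E P_E^{\,2^{b-|E|}},\qquad L=K+(g_1,\ldots,g_b).
\]
Then $Q^{2^b}\subseteq K\subseteq Q$, so $K$ and $L$ are $\nn$-primary and $Q^s\subseteq K^b$. The image of $g$ in $S/Q$ is a tensor product of nonzero elements, so $g\notin K$. By Theorem \ref{thm_socle}, both $\nn g$ and $g_jF_j$ lie in $Q^s\subseteq K^b$. In particular, $g_j^2\in K^2$.

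We check that $g_jP_E^e\subseteq K^2$, where $e=2^{b-|E|}$. If $j\in E$, then $g_jP_E^e\subseteq g_jF_j\subseteq K^2$. If $j\notin E$, then $e$ is even and $g_j\in F_j^e$, so
\[
g_jP_E^e\subseteq\big(P_{E\cup\{j\}}^{\,e/2}\big)^2\subseteq K^2.
\]
Thus $KL=K^2$, and hence $KL^{n-1}=K^n$ for all $n\ge 1$. Since $g_j^2\in K^2$, the ideal $L^n$ is generated by $K^n$ and the products of $n$ distinct elements $g_j$. This gives (1) and (2).

For (3), choose $a\in U_b$ and $y\in I_a\setminus I_a^2$, and let $u=yg/f_a$. Then $u\in L^{b-1}$ and $u\in QF_1\cdots F_b\subseteq K$. But $u$ does not lie in $I_a^2+\sum_{c\ne a}I_c$, which contains $K^2$.
\end{proof}

We now place several copies of this pair inside a product-like ideal whose low powers are saturated. Products of ideals in disjoint variables were used to control depth functions in \cite{HNTT2}.

\begin{thm}
\label{thm_counter}
Let $b\ge2$ and $r\ge b+2$. There are a standard graded polynomial ring $A$ over $k$, a proper homogeneous ideal $I$, and a prime $\pp$ generated by variables, with the following properties.
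\begin{enumerate}[\quad\rm(1)]
\item $\pp\in\Ass(A/I^n)$ if and only if $n\le b$ or $n\ge r-1$. Every other prime in $\Ass(A/I^n)$ also lies in $\Ass(A/I^{n+1})$. In particular, $I$ has the persistence property if $r=b+2$.
\item $\delta_I(\pp,b)=b$. That is, $\pp\in\Ass(A/I^b)\setminus\Ass(I/I^b)$.
\item If $b=3$, there is also a proper homogeneous ideal $I'\subseteq A$ with $\delta_{I'}(\pp,3)=2$ such that, for all $n\ge1$,
\[
\Ass(A/I^n)=\Ass(A/I'^{\,n}),\qquad \Ass(I^{n-1}/I^n)=\Ass(I'^{\,n-1}/I'^{\,n}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem_homogenize}, it suffices to construct ideals $I$ and $I'$ that need not be homogeneous, with $\pp$ the ideal $\mm$ of all the variables.

Take copies $(S_i,\nn_i,K_i,L_i,g^{(i)})$, $1\le i\le r$, of the data in Lemma \ref{lem_pair}, and let $A=S_1\otimes_k\cdots\otimes_k S_r$. Put
\[
\Lambda=L_1\cdots L_r,\qquad \Theta=\sum_{i=1}^rK_i\prod_{j\ne i}L_j,\qquad \Xi=L_1^{b+1}\sum_{j=2}^r\ \prod_{i\ne1,j}L_i,
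\]
and define
\[
I=\Theta+\Xi\ \subseteq\ M=\Lambda+\Xi,\qquad h=g^{(1)}\cdots g^{(r)}\in M^b.
\]
Since $L_1^{b+1}=K_1^{b+1}$, we have $I\subseteq K_1+\cdots+K_r$. Hence $h\notin I$.

\medskip
\noindent\emph{Comparing $I^n$ with $M^n$.}
From $K_iL_i=K_i^2$ we get $\Lambda\Theta\subseteq\Theta^2$. From $L_1^{b+2}=K_1L_1^{b+1}$ we get $\Lambda\Xi\subseteq\Theta\Xi$. So $IM=I^2$, and therefore $M^n=I^n+\Lambda^n$. The ideal $I^n$ contains $K_i^n\prod_{j\ne i}L_j^n$ for each $i$. Thus $M^n/I^n$ is a quotient of $\bigotimes_iL_i^n/K_i^n$. By Lemma \ref{lem_pair}, and since $h\in M^b\setminus I$, we conclude:
\begin{equation}
\label{eq_compare}
\begin{gathered}
M^n/I^n \text{ is supported at most at }\mm,\text{ and is nonzero exactly for } 1\le n\le b;\\
M^b/I^b \text{ is the one-dimensional $k$-space spanned by } h.
\end{gathered}
\end{equation}

\medskip
\noindent\emph{The associated primes of $M^n$.}
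For $E\subseteq\{1,\ldots,r\}$, put $\nn_E=\sum_{i\in E}\nn_i$. We claim that
\begin{equation}
\label{eq_AssM}
\Ass(A/M^n)=\{\nn_{\{1\}}\}\cup\{\nn_E:2\le|E|\le n+1\}.
\end{equation}
Let $U\subseteq k[z_1,\ldots,z_r]$ be generated by the squarefree monomials of degree $r-1$. Then $z^\alpha\in U^n$ if and only if $\sum_i\max(n-\alpha_i,0)\le n$. So $U^n:z^\alpha=(z_i:i\in E)$ holds exactly when this sum is $n+1$ and $E=\{i:\alpha_i<n\}$. Such an $\alpha$ exists exactly when $2\le|E|\le n+1$. Let $W$ be obtained from $U$ by substituting $z_1^b$ for $z_1$ and then multiplying by $z_1$. The substitution does not change the associated primes of the powers, and the multiplication adds the prime $(z_1)$.

For a monomial ideal $W'$, put $W'(L)=\sum_{z^\alpha\in W'}\prod_iL_i^{\alpha_i}$. Then $M^n=(W^n)(L)$. The operation $W'\mapsto W'(L)$ preserves finite intersections and strict inclusions. To see this, choose for each $i$ a basis of $S_i$ adapted to the chain $S_i\supsetneq L_i\supsetneq\cdots\supsetneq L_i^c$, with $c$ large. Each ideal involved is then spanned by the corresponding part of the tensor product basis. So an irredundant irreducible decomposition of $W^n$ yields an irredundant decomposition of $M^n$ into ideals $\sum_{i\in E}L_i^{a_i}$. These are $\nn_E$-primary, and \eqref{eq_AssM} follows.

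\medskip
\noindent\emph{Proof of \textup{(1)} and \textup{(2)}.}
By \eqref{eq_AssM}, $\mm\in\Ass(A/M^n)$ if and only if $n\ge r-1$. Together with \eqref{eq_compare}, this gives (1). Since $b<r-1$, the socle of $A/I^b$ at $\mm$ lies in $M^b/I^b$, so it is spanned by $h$. As $h\notin I$, (2) follows from \eqref{eq_order}.

\medskip
\noindent\emph{Proof of \textup{(3)}.}
Let $b=3$ and $I'=I+(h)\subseteq M$. We have $hI\subseteq I^2$ and $h^2\in\mm h\subseteq I^3$. Hence $I'^{\,n}=I^n$ for all $n\ge2$. The socle of $A/I'^{\,3}$ at $\mm$ is spanned by $h\in I'\setminus I'^{\,2}$, so $\delta_{I'}(\mm,3)=2$.

The ideals $I$ and $I'$ agree away from $\mm$. It remains to see that $\mm$ is associated to each of $A/I$, $A/I'$, $I/I^2$ and $I'/I'^{\,2}$. For $A/I$ this is part of (1). Next, $I'\ne M$, because $h\in M^2\setminus I'^{\,2}$. So $M/I'$ is a nonzero submodule of $A/I'$ supported at $\mm$. Finally, use Lemma \ref{lem_pair}(3) to choose $u\in(L_1^2\cap K_1)\setminus K_1^2$. The element $ug^{(2)}\cdots g^{(r)}$ lies in $M^2\cap I$. It does not lie in $K_1^2+K_2+\cdots+K_r$, which contains $I^2$. So $(M^2\cap I)/I^2$ is a nonzero module supported at $\mm$, and it is contained in $I/I^2\subseteq I'/I'^{\,2}$.
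\end{proof}

\section{Associated primes of powers of sums}
\label{sect_sums}

\subsection{The formula}
We return to the general setting of the introduction, with $Q=I+J$. The following lemma extends the argument of \cite[Lemma 3.2]{SW}, which is the case $a=i-1$, $c=j-1$.

\begin{lem}
\label{lem_product}
Let $(A,\pp)$ and $(B,\qq)$ be local. Let $f\in(I^i:\pp)\setminus I^i$ have order $a$, and let $g\in(J^j:\qq)\setminus J^j$ have order $c$. If
\[
a+c<n\le\min(i+c,\,j+a),
\]
then $fg$ has order $a+c$ with respect to $Q$, and $Q^n:fg=\pp+\qq$. In particular, $\Min_R(R/\pp+\qq)\subseteq\Ass_R(Q^{a+c}/Q^n)$.
\end{lem}

\begin{proof}
We have $\pp fg\subseteq I^iJ^c\subseteq Q^n$ and $\qq fg\subseteq I^aJ^j\subseteq Q^n$. The class of $f$ generates a copy of $A/\pp$ in $I^a/I^{a+1}$, and the class of $g$ generates a copy of $B/\qq$ in $J^c/J^{c+1}$. By Proposition \ref{prop_HNTT}(1), the class of $fg$ generates a copy of $R/(\pp+\qq)$ in $Q^{a+c}/Q^{a+c+1}$. Since $Q^n\subseteq Q^{a+c+1}$, we get $Q^n:fg\subseteq\pp+\qq$.
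\end{proof}

Theorem \ref{thm_main1} is the case $m=n$ of the next result. The other cases determine the sets $\cA_s(I+J,n)$, so the formula can be iterated for any number of summands.

\begin{thm}
\label{thm_formula}
Let $A,B$ be Noetherian $k$-algebras such that $R=A\otimes_kB$ is Noetherian, and let $I\subseteq A$, $J\subseteq B$ be proper ideals. For all $1\le m\le n$,
\[
\Ass_R\frac{(I+J)^{n-m}}{(I+J)^n}=\bigcup_{s=1}^m\ \bigcup_{\substack{i+j=n+s\\ i,j\ge s}}\ \bigcup_{\substack{\pp\in\cA_s(I,i)\\ \qq\in\cA_s(J,j)}}\Min_R(R/\pp+\qq).
\]
\end{thm}

\begin{proof}
Let $P$ belong to either side. By Remark \ref{rem_localize}, $P$ is minimal over $\pp+\qq$, where $\pp=P\cap A$ and $\qq=P\cap B$, and we may assume that $(A,\pp)$ and $(B,\qq)$ are local.

Suppose that $P$ belongs to the right-hand side, with indices $s,i,j$. By \eqref{eq_order}, there are $f\in I^i:\pp$ of order $i-s$ and $g\in J^j:\qq$ of order $j-s$. Lemma \ref{lem_product} applies, and gives $P\in\Ass(Q^{n-s}/Q^n)\subseteq\Ass(Q^{n-m}/Q^n)$.

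Conversely, let $P\in\Ass(Q^{n-m}/Q^n)$. Then there is $h\in Q^{n-m}\setminus Q^n$ with $(\pp+\qq)h\subseteq Q^n$. Choose such an $h$ of the largest possible order $e$, and put $s=n-e$. Then $1\le s\le m$. By Proposition \ref{prop_HNTT}(1), the class of $h$ has a nonzero component in $(I^a/I^{a+1})\otimes_k(J^c/J^{c+1})$ for some $a,c$ with $a+c=e$. Hence there are $k$-linear maps $\alpha\colon A\to k$ and $\beta\colon B\to k$ such that
\[
\alpha(I^{a+1})=0,\qquad\beta(J^{c+1})=0,\qquad(\alpha\otimes\beta)(h)\ne0.
\]
Put $i=a+s$ and $j=c+s$, so that $i+j=n+s$.

The map $1\otimes\beta\colon R\to A$ is $A$-linear, and it sends $Q^t$ into $I^{t-c}$ for all $t\ge c$. Therefore $f=(1\otimes\beta)(h)$ lies in $I^a$ and satisfies $\pp f\subseteq I^{n-c}=I^i$. Moreover $f\notin I^{a+1}$, because $\alpha(f)\ne0$. In the same way, $g=(\alpha\otimes1)(h)$ has order $c$ and satisfies $\qq g\subseteq J^j$. Thus $\delta_I(\pp,i)\le s$ and $\delta_J(\qq,j)\le s$.

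Suppose that $\delta_I(\pp,i)<s$. Then some $f'\in I^i:\pp$ has order $a'$ with $a<a'<i$. We have $a'+c<n=i+c$ and $n\le j+a'$. By Lemma \ref{lem_product}, $f'g$ has order $a'+c>e$ and $Q^n:f'g=\pp+\qq$. This contradicts the choice of $h$. Hence $\pp\in\cA_s(I,i)$, and by symmetry $\qq\in\cA_s(J,j)$.
\end{proof}

\begin{rem}
The shape of the formula was suggested by the K\"unneth formula for persistence barcodes (see \cite{PSS}), in which the product of two finite bars has the smaller of the two lengths. Here a bar records the exponents $n$ for which a given element is a nonzero socle element modulo $I^n$.
\end{rem}

\subsection{The need for finer data}
Let $J_0=(y_1^4,y_1^3y_2,y_1y_2^3,y_2^4,y_1^2y_2^2y_3)\subseteq B_0=k[y_1,y_2,y_3]$ and $\qq_0=(y_1,y_2,y_3)$. It is well known that $\qq_0\in\Ass(B_0/J_0)$, while $J_0^n=(y_1,y_2)^{4n}$ for $n\ge2$; see \cite[Section 5]{NT}. So $\qq_0\in\cA_s(J_0,j)$ only for $s=j=1$. For every prime $\pp$ of $A$, the ideal $\pp+\qq_0$ of $R=A\otimes_kB_0$ is prime, and Theorem \ref{thm_formula} gives
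\begin{equation}
\label{eq_test}
\pp+\qq_0\in\Ass\big(R/(I+J_0)^n\big)\iff\pp\in\Ass(I^{n-1}/I^n).
\end{equation}

\begin{cor}
\label{cor_necessary}
An ideal $I$ satisfies \eqref{eq_NT} for all $J$ and all $n$ if and only if it satisfies \eqref{eq_hyp}. In particular, over every field, \eqref{eq_NT} fails for some homogeneous ideals of polynomial rings.
\end{cor}

\begin{proof}
If \eqref{eq_hyp} holds, only the terms with $s=1$ occur in Theorem \ref{thm_main1}, and these give \eqref{eq_NT}. Conversely, for $J=J_0$ the right-hand side of \eqref{eq_NT} contains $\pp+\qq_0$ whenever $\pp\in\Ass(A/I^n)$. By \eqref{eq_test}, the validity of \eqref{eq_NT} then forces \eqref{eq_hyp}. The last assertion follows from Theorem \ref{thm_counter}.
\end{proof}

No other formula involving only these two sequences of sets can be correct either.

\begin{cor}
\label{cor_notdetermined}
Over every field there are standard graded polynomial rings $A,B$ and proper homogeneous ideals $I,I'\subseteq A$ and $J\subseteq B$ such that
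\[
\Ass(A/I^n)=\Ass(A/I'^{\,n})\quad\text{and}\quad\Ass(I^{n-1}/I^n)=\Ass(I'^{\,n-1}/I'^{\,n})
\]
for all $n\ge 1$, but $\Ass(R/(I+J)^3)\ne\Ass(R/(I'+J)^3)$.
\end{cor}

\begin{proof}
Take $I,I',\pp$ from Theorem \ref{thm_counter} with $(b,r)=(3,5)$. Take $J,\qq$ from the same theorem with $(b,r)=(2,5)$. The ideal $\pp+\qq$ is prime, and
\[
\delta_J(\qq,1)=1,\qquad\delta_J(\qq,2)=2,\qquad\delta_J(\qq,3)=\infty.
\]
In Theorem \ref{thm_formula} with $m=n=3$, only the terms $(s,i,j)=(1,3,1)$ and $(2,3,2)$ can therefore contain $\pp+\qq$. Since $\delta_I(\pp,3)=3$ and $\delta_{I'}(\pp,3)=2$, this prime is associated to $(I'+J)^3$ but not to $(I+J)^3$.
\end{proof}

\begin{rem}
The proof shows that the terms with $s=2$ cannot be dropped from Theorem \ref{thm_main1}, even for homogeneous ideals of polynomial rings. By Theorem \ref{thm_counter}, terms with any given $s$ can be nonempty. We do not know whether, over polynomial rings, a term with $s\ge3$ can contain a prime that lies in no other term. We also do not know the least number of variables in which \eqref{eq_hyp} fails for a homogeneous ideal. In characteristic zero it is at least four by \cite[Theorem 3.2]{NT}, and our examples are far larger.
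\end{rem}

\section{Persistence for sums}
\label{sect_persistence}

We can now answer the question of Swanson and Walker in full.

\begin{thm}
\label{thm_persistence}
Let $A,B$ be Noetherian $k$-algebras such that $R=A\otimes_kB$ is Noetherian. If the proper ideals $I\subseteq A$ and $J\subseteq B$ have the persistence property, then so does $I+J$.
\end{thm}

\begin{proof}
Let $P\in\Ass(R/Q^n)$. As in Remark \ref{rem_localize}, we may assume that $(A,\pp)$ and $(B,\qq)$ are local and that $P$ is minimal over $\pp+\qq$. By Theorem \ref{thm_formula}, there are $1\le s\le i_0,j_0\le n$ with $i_0+j_0=n+s$, $\pp\in\cA_s(I,i_0)$ and $\qq\in\cA_s(J,j_0)$. By persistence, the numbers
\[
a(i)=i-\delta_I(\pp,i),\qquad c(j)=j-\delta_J(\qq,j)
\]
are nonnegative integers for all $i\ge i_0$ and $j\ge j_0$. They satisfy $a(i)<i$ and $c(j)<j$.

Consider the pairs $(i,j)$ with
\[
i_0\le i\le n+1,\qquad j_0\le j\le n+1,\qquad a(i)+c(j)\le n.
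\]
The pair $(i_0,j_0)$ is one of them, since $a(i_0)+c(j_0)=n-s$. Choose one with $i+j$ maximal. If $i+c(j)\le n$, then $i\le n$ and $a(i+1)+c(j)\le i+c(j)\le n$. Then $(i+1,j)$ is also such a pair, a contradiction. So $i+c(j)\ge n+1$, and by symmetry $j+a(i)\ge n+1$. Thus
\[
a(i)+c(j)<n+1\le\min\big(i+c(j),\,j+a(i)\big).
\]
By \eqref{eq_order} and Lemma \ref{lem_product}, $P\in\Ass(R/Q^{n+1})$.
\end{proof}

Finally, we characterize the ideals that pass persistence on to every sum. The sufficiency of the condition is essentially \cite[Corollary 5.1]{NT}.

\begin{cor}
\label{cor_oneside}
The ideal $I+J$ has the persistence property for every $J$ if and only if
\[
\Ass(I^{n-1}/I^n)\subseteq\Ass(I^n/I^{n+1})\quad\text{for all }n\ge1.
\]
Over every field there is a homogeneous ideal $I$ in a polynomial ring such that $I$ has the persistence property and $I+J_0$ does not.
\end{cor}

\begin{proof}
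The condition is necessary by \eqref{eq_test}. Suppose that it holds. Then
\[
\Ass(A/I^n)\subseteq\bigcup_{i=1}^n\Ass(I^{i-1}/I^i)=\Ass(I^{n-1}/I^n),
\]
so \eqref{eq_hyp} and \eqref{eq_NT} hold. In \eqref{eq_NT}, the $i$-th term for the exponent $n$ is contained in the $(i+1)$-st term for the exponent $n+1$. Hence $I+J$ has the persistence property.

For the last assertion, take $I$ and $\pp$ from Theorem \ref{thm_counter} with $(b,r)=(2,4)$. Then $I$ has the persistence property, and $\pp\in\Ass(A/I)\setminus\Ass(I/I^2)$. By \eqref{eq_test}, the prime $\pp+\qq_0$ is associated to $I+J_0$ but not to $(I+J_0)^2$.
\end{proof}

\end{document}
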